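\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{\large Uniqueness and Its Loss for Stochastic Differential Equations Driven by a Time-changed Brownian Motion, and the Associated Fokker--Planck Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic differential equations are considered in which a bounded measurable drift $\rho$ acts in ordinary time, while a second drift and a nondegenerate Brownian noise run on an inverse subordinator. Such an equation is shown to be well posed in law, from one initial point or from all of them, exactly when the equation $\dot x=\rho(t,x)$ is uniquely solvable from almost every point. Its marginals are then characterized by a Fokker--Planck equation containing a fractional integral along the flow of $\rho$. Pathwise uniqueness follows in dimension one, and for $W^{1,p}$ drifts with $p>d$ and bounded divergence. In general, however, the noise destroys uniqueness. An explicit steady incompressible planar drift is given which is H\"older continuous of every order below one and has a unique flow, but for which the equation with additive noise has no strong solution from any initial point.
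\end{abstract}

\section{Introduction}

A basic fact about It\^o equations is that noise improves uniqueness. By the theorems of Zvonkin~\cite{Z} and Veretennikov~\cite{V}, the equation $dX_t=\rho(t,X_t)dt+dB_t$ has a unique strong solution for every bounded measurable $\rho$, however badly behaved the ordinary differential equation (ODE)
\begin{equation}\label{ODE}
\dot\gamma(t)=\rho(t,\gamma(t))
\end{equation}
may be. In models of subdiffusion, $B_t$ is replaced by $B_{E_t}$, where $E$ is the inverse of a subordinator $D$. Kobayashi~\cite{K} developed the calculus for this noise and introduced a class of stochastic differential equations (SDEs) with one drift on each clock:
\begin{equation}\label{SDE}
dX_t=\rho(t,X_t)\,dt+\mu(t,X_t)\,dE_t+\sigma(t,X_t)\,dB_{E_t},\qquad X_0=x_0 .
\end{equation}
He proved well-posedness for Lipschitz coefficients. His stated motivation was to find the equation satisfied by the law of $X_t$, and he conjectured in \cite[Ex.\ 5.4]{K} that the $dt$ term brings a fractional integral into it.

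When $\rho=0$, the solution is a time-changed diffusion and its fractional Fokker--Planck equation is known \cite{HKU,MGZ,NN}. For $\rho\ne0$, equations with a fractional material derivative have been derived formally by Eule and Friedrich~\cite{EF} and, for constant drift, by Cairoli, Klages and Baule~\cite{CKB}. The well-posedness results for \eqref{SDE} known to us impose Lipschitz, monotonicity or similar conditions on $\rho$, which already make \eqref{ODE} well posed. This leaves the following question.
\begin{itemize}
\item[Q:] For which drifts $\rho$ is \eqref{SDE} well posed, and which equation then determines its law?
\end{itemize}

Section \ref{sec prelim} rewrites \eqref{SDE} on the clock of the subordinator. In Section \ref{sec law}, Theorem \ref{Thm LAW} answers the first part of the question for weak solutions: \emph{SDE \eqref{SDE} is well posed in law if and only if ODE \eqref{ODE} is uniquely solvable from almost every $(t,x)$.} Thus the noise turns ``almost every initial point'' into ``every initial point'', and repairs nothing else. Theorem \ref{Thm FP} answers the second part for all these drifts and confirms Kobayashi's conjecture. The proofs use perturbation of the resolvent in the manner of Stroock~\cite{St}.

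Section \ref{sec loss} contains the main result, which shows that for strong solutions the Zvonkin--Veretennikov principle is reversed. Theorem \ref{Thm LOSS} gives a bounded, periodic, divergence-free field $\rho$ on $\R^2$, H\"older continuous of every order below one, for which \eqref{ODE} has a unique and explicit solution from \emph{every} point. Nevertheless, for every stable subordinator and every $x_0$, the equation
\begin{equation}\label{ADD}
X_t=x_0+\int_0^t\rho(X_r)\,dr+B_{E_t}
\end{equation}
has no strong solution. It has a unique law, but the conditional law of $X_t$ given the entire noise has no atoms. Both the noiseless equation and the equation with Brownian noise are well posed for this drift.

Equations with additive noise, a unique law and no strong solution were recently constructed by Hess-Childs and Rowan~\cite{HR} and by Luo and Zhao~\cite{LZ}. Their Brownian examples have singular time-dependent drifts, and \cite{HR} also treats other noises. Here the drift is autonomous, almost Lipschitz and deterministically well posed. The mechanism resembles the splitting of particles in the Kraichnan model \cite{BGK,LR}, although no randomness enters except a common translation. We apply Nash's argument~\cite{Na} to the two-point motion, as Rowan~\cite{Ro} did for that model. The required functional inequality is obtained by composing flows, an idea that goes back to H\"ormander~\cite{Ho}.

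Section \ref{sec ex} proves pathwise uniqueness in dimension one and for Sobolev drifts with $p>d$, and shows that the latter threshold cannot be lowered.

\section{Preliminaries --- Solutions on the Two Clocks}\label{sec prelim}

Write $\H=[0,\infty)\times\R^d$, and call $[0,T)\times\R^d$ a \emph{strip}. The gradient $\nabla$ acts on the space variable. Positive constants $c,C$ may change from line to line.

The subordinator $D$ has no drift and no killing. Its L\'evy measure $\nu$ has infinite mass and a strictly positive density on $(0,\infty)$. Stable, tempered stable and gamma subordinators are examples. Put
\[
\bar\nu(h)=\nu(h,\infty),\qquad \psi(\theta)=\int(1-e^{-\theta h})\,\nu(dh),\qquad E_t=\inf\{s;\,D_s>t\}.
\]
Then $E$ is continuous and $\psi(\theta)\to\infty$ as $\theta\to\infty$. Hence $\P(D_s<T)\le e^{\theta T-s\psi(\theta)}$ decays faster than any exponential in $s$. The nondegenerate intervals $[D_{s-},D_s]$ are called \emph{traps}. Each fixed $t>0$ lies almost surely in the interior of a trap \cite[Thm.\ III.4]{Be}, and each $D_s$, $s>0$, has a density \cite[Thm.\ 27.7]{Sa}. If $J\subset(0,\infty)$ has positive measure, then $\P(D_s\in J)>0$ for small $s$, as is seen by asking for exactly one large jump.

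The functions $\rho,\mu:\H\to\R^d$ are Borel and bounded by $\kappa$. The $d\times d$ matrix $\sigma$ is smooth, with $\sigma^{-1}$, $\sigma$ and all derivatives of $\sigma$ bounded. Set $a=\sigma\sigma^{\mathsf T}$ and $L=\frac12a^{ij}\partial_i\partial_j+\mu\cdot\nabla$.

A \emph{solution} of \eqref{SDE} is defined on a filtered space satisfying the usual conditions, on which $(B,D)$ is an $(\F_s)$-L\'evy process and $B$ is a standard Brownian motion, necessarily independent of $D$. As in \cite{K}, it is a continuous $(\F_{E_t})$-adapted process satisfying the integral form of the equation. It is \emph{strong} if it is almost surely a measurable function of $(B,D)$. \emph{Pathwise uniqueness} means that two solutions with the same filtration, noise and initial point coincide.

\begin{Lem}\label{Lem CLOCK}
Let $X$ solve \eqref{SDE}. Then $X$ solves \eqref{ODE} on each trap. The process $Y=X\circ D$ is $(\F_s)$-adapted and satisfies
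\begin{equation}\label{OP}
\begin{gathered}
Y_s=Y_0+\int_0^s\mu(D_r,Y_r)\,dr+\int_0^s\sigma(D_{r-},Y_{r-})\,dB_r+\sum_{r\le s}\Delta Y_r,\\
|\Delta Y_r|\le\kappa\,\Delta D_r .
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
Since $\{t\le D_s\}=\{E_t\le s\}$, the path $X_{\cdot\wedge D_s}$ is $\F_s$-measurable. The change-of-variable formula \cite[Thm.\ 3.1]{K} states that $\int_0^tH_r\,dZ_{E_r}=\int_0^{E_t}H_{D(s-)}\,dZ_s$ for a semimartingale $Z$ and an integrable predictable $H$. It turns \eqref{SDE} into
\begin{equation}\label{COV}
X_t=x_0+\int_0^t\rho(r,X_r)\,dr+\int_0^{E_t}\mu(D_s,Y_s)\,ds+\int_0^{E_t}\sigma(D_{s-},Y_{s-})\,dB_s .
\end{equation}
The last two terms are constant on traps. The traps in $[0,D_s]$ have total length $D_s$, so putting $t=D_s$ gives \eqref{OP}.
\end{proof}

Solutions of \eqref{ODE} are understood in integral form. Let $\Gamma_i$ ($i=1,2$) be the set of triples $(t,y,h)\in\H\times(0,\infty)$ for which \eqref{ODE} has at least $i$ solutions on $[t,t+h]$ starting from $y$. These sets are projections of Borel sets, hence Lebesgue measurable. Consider the conditions
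\begin{itemize}
\item[(E)] for almost every $(t,y)$, there is a solution from $y$ on each $[t,t+h]$;
\item[(U)] for almost every $(t,y)$, there is exactly one solution from $y$ on each $[t,t+h]$.
\end{itemize}
Solutions can be restricted to shorter intervals, and two distinct solutions remain distinct on all slightly shorter intervals. By Fubini's theorem, (E) therefore means that $\Gamma_1$ has full measure, and (U) that $\Gamma_1\setminus\Gamma_2$ has full measure.

A \emph{selection} is a Borel family of $\kappa$-Lipschitz paths $\gamma_{t,y,h}$ on $[t,t+h]$, starting from $y$, which solve \eqref{ODE} for almost every triple. Under (E), the Jankov--von Neumann theorem \cite[Thm.\ 18.1]{Ke} provides a selection, after modification on a null set. If $\Gamma_2$ also has positive measure, the same theorem applied to pairs of paths provides two selections that differ on a set of positive measure.

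Let $\mathcal B_T$ be the space of bounded Borel functions on $\H$ that vanish for $t\ge T$, with the equivalent norms $\|f\|_\theta=\sup e^{\theta t}|f(t,y)|$, $\theta\ge0$. For $\lambda\ge0$ define
\[
R_\lambda f(t,y)=\E\int_0^\infty e^{-\lambda s}f(t+D_s,Z_s)\,ds,\qquad dZ_s=\sigma(t+D_{s-},Z_s)\,dB_s,\quad Z_0=y .
\]
The Markov process $(t+D,Z)$ has generator
\[
\A^0\varphi(t,y)=\tfrac12a^{ij}\partial_i\partial_j\varphi(t,y)+\int[\varphi(t+h,y)-\varphi(t,y)]\,\nu(dh).
\]

\begin{Lem}\label{Lem RES}
Let $f\in\mathcal B_T$, and let $\mathsf g_s$ be the heat kernel. Then $R_\lambda f\in\mathcal B_T$, and for $i=0,1$,
\begin{equation}\label{GAUSS}
|\nabla^iR_\lambda f(t,y)|\le C\int_0^\infty e^{(C-\lambda)s}s^{-i/2}\,\E\bigl[(\mathsf g_{Cs}*|f(t+D_s,\cdot)|)(y)\bigr]\,ds .
\end{equation}
Moreover:
\begin{enumerate}[(1)]
\item If $f=0$ a.e., then $R_\lambda f\equiv0$. If $f_n\to f$ boundedly and pointwise in $\mathcal B_T$, then so do $\nabla^iR_\lambda f_n\to\nabla^iR_\lambda f$.
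\item $\|\nabla R_\lambda f\|_\theta\le C(\lambda+\psi(\theta))^{-1/2}\|f\|_\theta$ when $\lambda+\psi(\theta)$ is large.
\item If $f$ is integrable, then $\lambda R_\lambda f\to f$ in $L^1_{\rm loc}$ as $\lambda\to\infty$.
\item If $f\in C_c^\infty(\H)$, then $R_\lambda f\in C_b^2(\H)$ and $(\lambda-\A^0)R_\lambda f=f$.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $D$, the process $Z$ is a uniformly elliptic diffusion whose coefficient is measurable in time and Lipschitz in space. By \cite[Thm.\ 1.2]{MPZ}, its transition density satisfies $|\nabla_y^i\mathsf p(s,y,y')|\le Cs^{-i/2}\mathsf g_{Cs}(y-y')$ for $s\le1$, with $C$ independent of $D$. The Chapman--Kolmogorov equation extends this to all $s$ with an extra factor $e^{Cs}$. This gives \eqref{GAUSS}.

Part (1) follows from \eqref{GAUSS} because $D_s$ has a density, and (2) follows because $\E e^{-\theta D_s}=e^{-s\psi(\theta)}$. By \eqref{GAUSS}, the operators $\lambda R_\lambda$ are uniformly bounded on $L^1$ for large $\lambda$. This reduces (3) to the obvious case $f\in C_c$.

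Given $D$, the first two derivatives of $Z_s$ with respect to $(t,y)$ have moments at most $Ce^{Cs}$. The decay of $\P(D_s<T)$ thus allows two differentiations under the integral. The equation in (4) then follows from It\^o's formula and the Markov property.
\end{proof}

\section{Uniqueness in Law and the Fokker--Planck Equation}\label{sec law}

For a pair $(D,Y)$ satisfying \eqref{OP}, define the occupation measures
\[
q_\lambda(f)=\E\int_0^\infty e^{-\lambda s}f(D_s,Y_s)\,ds,\qquad q=q_0 .
\]
The next lemma requires no knowledge of how the jumps of $Y$ are chosen.

\begin{Lem}\label{Lem OCC}
Let $(D,Y)$ satisfy \eqref{OP}, where $(D_0,Y_0)$ may be any $\F_0$-measurable point of $\H$. For $f\in\mathcal B_T$,
\begin{equation}\label{DUH}
|q_\lambda(f)-\E R_\lambda f(D_0,Y_0)|\le C_T(1+\lambda)^{-1}\|\nabla R_\lambda f\|_0 .
\end{equation}
If $D_0=0$, then $q$ is equivalent to Lebesgue measure on $\H$.
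\end{Lem}

\begin{proof}
For smooth compactly supported $f$, apply It\^o's formula to $e^{-\lambda s}\varphi(D_s,Y_s)$ with $\varphi=R_\lambda f$. Compensating the part $\varphi(D_s,Y_{s-})-\varphi(D_{s-},Y_{s-})$ of each jump gives
\[
q_\lambda(f)=\E\varphi(D_0,Y_0)+q_\lambda(\mu\cdot\nabla\varphi)+\E\sum_se^{-\lambda s}[\varphi(D_s,Y_s)-\varphi(D_s,Y_{s-})].
\]
The last two terms together are bounded in absolute value by
\[
\kappa\|\nabla\varphi\|_0\Bigl(1+\int_0^Th\,\nu(dh)\Bigr)\int_0^\infty e^{-\lambda s}\P(D_s<T)\,ds .
\]
By Lemma \ref{Lem RES} (1) and a monotone class argument, the identity extends to all $f\in\mathcal B_T$. This proves \eqref{DUH}, and shows that $q$ vanishes on null sets.

Conversely, let $f$ be the indicator of a bounded set of positive measure. By Lemma \ref{Lem RES} (2), (3), we can fix $\lambda$ so large that $\lambda$ times the right side of \eqref{DUH} is less than $1/4$, while $\lambda R_\lambda f>3/4$ on a set of positive measure. Since $R_\lambda f$ is uniformly Lipschitz in $y$, we have $\lambda R_\lambda f>1/2$ on $J\times V$, for a set $J$ of positive measure and a ball $V$ centered at some $y_0$. Choose $s>0$ with $\P(D_s\in J)>0$. We claim that
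\[
\Omega_0=\{D_s\in J,\ Y_s\in V\}
\]
has positive probability.

By Girsanov's theorem, there is an equivalent measure $\mathbb Q$ under which $Y$ has the additional drift $\varepsilon^{-1}(y_0-Y_{s-\varepsilon})\1_{\{|Y_{s-\varepsilon}|\le R\}}$ during $[s-\varepsilon,s]$. The law of $D$ and the restriction to $\F_{s-\varepsilon}$ are unchanged. The remaining terms of \eqref{OP} over this interval tend to zero in $\mathbb Q$-probability as $\varepsilon\to0$. For large $R$ and small $\varepsilon$ we therefore have $\mathbb Q(Y_s\notin V)<\P(D_s\in J)$, which proves the claim.

Now apply \eqref{DUH} to $(D_{s+\cdot},Y_{s+\cdot})$ conditioned on $\Omega_0$. Its discounted occupation measure gives $f$ a mass at least $1/(4\lambda)$. Hence $q(f)>0$.
\end{proof}

For a Borel function $g$ with $|g(t,y,h)-y|\le\kappa h$, put
\[
\A_g\varphi(t,y)=L\varphi(t,y)+\int[\varphi(t+h,g(t,y,h))-\varphi(t,y)]\,\nu(dh).
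\]

\begin{Prop}\label{Prop MP}\mbox{}
\begin{enumerate}[(1)]
\item Let $\lambda\ge0$ and let $m$ be a probability measure on $\H$. At most one signed measure $\eta$, finite on strips, satisfies $\eta(\lambda\varphi-\A_g\varphi)=m(\varphi)$ for all $\varphi\in C_c^\infty(\H)$.
\item The martingale problem for $(\A_g,C_c^\infty(\H))$ from $(0,x_0)$ has a unique c\`adl\`ag solution in law. It satisfies \eqref{OP} for a suitable $B$, with $Y_s=g(D_{s-},Y_{s-},\Delta D_s)$ at every jump of $D$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Define $\K_g=(\A_g-\A^0)R_\lambda$ on $\mathcal B_T$. This involves only the first derivatives of $R_\lambda f$, and
\[
\|\K_gf\|_\theta\le\kappa\Bigl(1+\int he^{-\theta h}\nu(dh)\Bigr)\|\nabla R_\lambda f\|_\theta\le\tfrac12\|f\|_\theta
\]
for a large $\theta$ independent of $g$. By cutoff and mollification, the identity for $\eta$ holds for $\varphi=R_\lambda f$ with $f\in C_c^\infty$. It then reads $\eta(f)=m(R_\lambda f)+\eta(\K_gf)$. This extends to $\mathcal B_T$ by a monotone class argument, and iteration gives
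\begin{equation}\label{NEU}
\eta(f)=\sum_{j\ge0}m(R_\lambda\K_g^jf).
\end{equation}

(2) By (1), the Laplace transforms of the marginals of a solution are determined by its initial distribution, whatever that distribution is. Uniqueness follows from \cite[Thm.\ 4.4.2]{EK}.

For existence, let $g_n=g$ if $h>1/n$ and $g_n=y$ otherwise. When $\mu=0$, a solution for $g_n$ is obtained by solving a Lipschitz SDE between the large jumps. Girsanov's theorem then adds $\mu$. These solutions satisfy \eqref{OP}, so they are tight by Aldous' criterion. Let $(D,Y)$ be a limit point.

With $\lambda=0$, we have $\|\K_{g_n}-\K_g\|\le C\int_0^{1/n}h\,\nu(dh)\to0$. By \eqref{NEU}, the occupation measures $q^n$ converge in total variation on strips. Testing with $C_c(\H)$ identifies their limit as the occupation measure $q$ of $(D,Y)$. For $\varphi\in C_c^\infty(\H)$, we have $\A_{g_n}\varphi\to\A_g\varphi$ uniformly, and all these functions lie in one space $\mathcal B_T$. Thus
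\[
q^n(|\A_{g_n}\varphi-f|)\to q(|\A_g\varphi-f|)\qquad\text{for } f\in C_c(\H).
\]
The right side can be made arbitrarily small. Hence the martingale property passes to the limit.

By \cite[Thm.\ II.2.42]{JS}, a solution is a semimartingale whose characteristics are those read off from $\A_g$. In particular, its jumps are as stated. If $Y^c$ is its continuous martingale part, then $B=\int\sigma^{-1}(D_-,Y_-)\,dY^c$ is a Brownian motion. The pair $(B,D)$ has the required deterministic characteristics, and \eqref{OP} holds.
\end{proof}

\begin{Thm}\label{Thm LAW}\textbf{\emph{(Criterion for Well-posedness in Law)}}
For any $x_0$, SDE \eqref{SDE} has a solution if and only if \emph{(E)} holds. Moreover, the following are equivalent:
\begin{enumerate}[(1)]
\item condition \emph{(U)} holds;
\item for every $x_0$, a solution exists and the law of $(X,B,D)$ is unique;
\item for some $x_0$, a solution exists and the law of $X$ is unique.
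\end{enumerate}
\end{Thm}

\begin{proof}
For any pair satisfying \eqref{OP} with $D_0=0$, the compensation formula gives
\begin{equation}\label{COMP}
\E\sum_{s:\,\Delta D_s>0}f(D_{s-},Y_{s-},\Delta D_s)=\int f\,d(q\otimes\nu),\qquad f\ge0 .
\end{equation}
By Lemma \ref{Lem OCC}, $q\otimes\nu$ is equivalent to Lebesgue measure. If $X$ is a solution, all these triples lie in $\Gamma_1$ by Lemma \ref{Lem CLOCK}. Hence (E) holds.

Assume (E), take a selection $\gamma$, and put $g(t,y,h)=\gamma_{t,y,h}(t+h)$. Let $(D,Y)$ be given by Proposition \ref{Prop MP}. Define $X_{D_s}=Y_s$, and let $X$ follow $\gamma_{D_{s-},Y_{s-},\Delta D_s}$ on the trap $[D_{s-},D_s]$. Then $X_t$ is $\F_{E_t}$-measurable. By \eqref{COMP}, almost surely every path used in this construction solves \eqref{ODE}. Summing over the traps in \eqref{OP} gives \eqref{COV}, so $X$ is continuous and solves \eqref{SDE}.

Under (U), formula \eqref{COMP} shows that every solution follows $\gamma$ on all its traps. Thus $(D,Y)$ solves the martingale problem for $\A_g$. Since $X$ and $B$ are functions of $(D,Y)$, (2) follows. Clearly (2) implies (3).

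If (3) holds and (U) fails, then (E) holds and $\Gamma_2$ has positive measure. Construct solutions from two selections that differ on a set of positive measure. The first solution follows the first selection on all traps. By \eqref{COMP}, the second fails to do so with positive probability. Hence the laws of $(X,D)$ differ. But $X$ determines $D$, because
\[
dE_t=(\operatorname{tr}a(t,X_t))^{-1}\sum_id[X^i,X^i]_t .
\]
This contradicts (3).
\end{proof}

For the rest of this section, assume (U). Let $\H_0$ be the set of points from which \eqref{ODE} has exactly one solution on each forward interval. Write $\Phi_{r,t}(y)$ for the solution from $(r,y)\in\H_0$. The set $\H_0$ and the map $\Phi$ are universally measurable. Restricting and concatenating solutions shows that $\H_0$ is forward invariant and that $\Phi_{t,t'}\circ\Phi_{r,t}=\Phi_{r,t'}$.

Let $k\ge0$ be locally integrable on $[0,\infty)$, and let $m$ be a signed measure carried by $\H_0$ and finite on strips. Define the \emph{integral along the flow} and the \emph{material derivative} by
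\[
(I_km)(f)=\int m(dr,dy)\int_0^\infty k(h)f(r+h,\Phi_{r,r+h}(y))\,dh,\qquad \mathbf Dm=\partial_tm+\dv(\rho m).
\]
Measures are extended by zero to $t<0$, and derivatives are distributional. The flow property and the chain rule along trajectories give
\begin{equation}\label{ALG}
I_kI_{k'}=I_{k*k'},\qquad \mathbf DI_1m=m .
\end{equation}
From now on, $k$ is the density of the potential measure $\int_0^\infty\P(D_s\in\cdot)\,ds$. Its Laplace transform is $1/\psi$, so $k*\bar\nu=1$.

\begin{Thm}\label{Thm FP}\textbf{\emph{(Fokker--Planck Equation)}}
Assume \emph{(U)}. Let $p_t$ be the law of $X_t$, and let $p=p_t(dx)\,dt$. Then $p$ and the occupation density $q$ satisfy
\begin{equation}\label{FP1}
\mathbf Dp=L^*q+\delta_{(0,x_0)},\qquad p=I_{\bar\nu}\,q .
\end{equation}
This is the only solution of \eqref{FP1} for which $q$ is a function, of either sign, integrable on strips. Furthermore $q=\mathbf DI_kp$, so that $p$ satisfies the closed equation
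\begin{equation}\label{FP2}
\partial_tp+\dv(\rho p)=L^*\mathbf DI_kp+\delta_{(0,x_0)} .
\end{equation}
\end{Thm}

\begin{proof}
Apply \eqref{COMP} to the trap containing $t>0$. This gives
\[
\E f(X_t)=\int_0^t\!\int_{\R^d}\bar\nu(t-r)f(\Phi_{r,t}(y))\,q(r,y)\,dy\,dr,
\]
that is, $p=I_{\bar\nu}q$. Next, let $\tilde q$ be any function integrable on strips, and let $\varphi\in C_c^\infty(\H)$. The chain rule and Fubini's theorem yield
\[
(I_{\bar\nu}\tilde q)(\partial_t\varphi+\rho\cdot\nabla\varphi)=\int_\H\tilde q(r,y)\int[\varphi(r+h,\Phi_{r,r+h}(y))-\varphi(r,y)]\,\nu(dh)\,dy\,dr .
\]
Hence $(I_{\bar\nu}\tilde q,\tilde q)$ solves \eqref{FP1} if and only if $-\tilde q(\A_g\varphi)=\varphi(0,x_0)$ for all such $\varphi$, where $g$ is the endpoint map of a selection. The occupation density satisfies this identity by the martingale problem. It is the only function that does so, by Proposition \ref{Prop MP} (1). Finally, \eqref{ALG} gives $\mathbf DI_kp=\mathbf DI_1q=q$.
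\end{proof}

\begin{Rems}\mbox{}
\begin{enumerate}[(a)]
\item If $\psi(\theta)=\theta^\beta$, then $k(h)=h^{\beta-1}/\Gamma(\beta)$. Thus $I_k$ is the Riemann--Liouville integral of order $\beta$ along the trajectories of $\rho$, and \eqref{FP2} reads $\mathbf Dp=L^*\mathbf D^{1-\beta}p$ for $t>0$. This identifies the fractional integral anticipated in \cite[Ex.\ 5.4]{K}. For $\rho=0$ it reduces to the equation of \cite{MGZ,NN}.
\item The formula for $\E f(X_t)$ shows that $X_t$ has a density whenever the preimages of null sets under the flow are null.
\end{enumerate}
\end{Rems}

\section{Loss of Pathwise Uniqueness Caused by the Noise}\label{sec loss}

In this section $d=2$, and we assume in addition that for some $\beta\in(0,1)$,
\begin{equation}\label{LOW}
\nu(dh)\ge c\,h^{-1-\beta}\,dh\quad\text{on }(0,1].
\end{equation}
Let $b_j\ge1$ be nondecreasing, with $b_{j+1}/b_j\to1$ and $b_j\ge cj^{16/\beta}$. Put $\alpha_j=2^{-j}b_j$ and $\omega_j=2^j+1$, and define
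\begin{equation}\label{FIELD}
\begin{gathered}
w(u)=1+\sum_{j\ge1}\alpha_j(1+\cos\omega_ju),\qquad \phi(x_1)=\int_0^{x_1}\arcsin(\sin r)\,dr,\\
\rho(x)=w(x_2-\phi(x_1))\,\bigl(1,\phi'(x_1)\bigr).
\end{gathered}
\end{equation}
The streamlines of $\rho$ are the vertical translates of a periodic curve made of parabolic arcs. The choice $b_j=e^{\sqrt j}$ works for all $\beta$ at once and makes $\rho$ H\"older continuous of every order below one. The choice $b_j=j^{16/\beta}$ gives the modulus of continuity $r(\log1/r)^{1+16/\beta}$.

\begin{Thm}\label{Thm LOSS}\textbf{\emph{(Loss of Uniqueness Caused by Noise)}}
The field \eqref{FIELD} is bounded, periodic, divergence-free and nowhere zero, and $|\rho(x)-\rho(y)|\le Cj\alpha_j$ for $|x-y|\le2^{-j}$. ODE \eqref{ODE} has exactly one solution from every point, and these solutions form a flow of area-preserving homeomorphisms. For every $x_0\in\R^2$:
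\begin{enumerate}[(1)]
\item SDE \eqref{ADD} has a solution, and the law of $(X,B,D)$ is unique;
\item there are two solutions $X,X'$ with the same filtration and noise such that $\P(X_t=X_t')=0$ for every $t>0$;
\item for every solution and every $t>0$, the conditional law of $X_t$ given $(B,D)$ almost surely has no atoms.
\end{enumerate}
In particular, \eqref{ADD} has no strong solution.
\end{Thm}

The mechanism is as follows. During a trap, two particles on nearby streamlines are sheared apart along the stream. The noise then moves both to a place where the stream has a different direction, so part of their separation now lies across the stream. The proof shows that this cycle passes through all small scales in finite time.

We begin with two properties of $w$. Write $\delta=\operatorname{dist}(u-u',2\pi\mathbb Z)$.

\begin{Lem}\label{Lem W}
If $\delta\le2^{1-j}$, then $|w(u)-w(u')|\le Cj\alpha_j$. There are probability measures $\pi_j$ on $\R$ with $\int v^2\pi_j(dv)\le C4^{-j}$ such that, whenever $\xi\xi'\le0$,
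\begin{equation}\label{NONDEG}
\int|\xi w(u+v)+\xi'w(u'+v)|\,\pi_j(dv)\ge c\,\alpha_j(|\xi|+|\xi'|)\Bigl|\sin\frac{\omega_j(u-u')}2\Bigr| .
\end{equation}
\end{Lem}

\begin{proof}
The first bound follows from $|w(u)-w(u')|\le\sum_i\alpha_i\min(2,\omega_i\delta)$. Each term with $i\le j$ is at most $3\alpha_j$, and $\sum_{i>j}\alpha_i\le C\alpha_j$.

Take a Schwartz function $\chi$ such that $\int\chi(v)e^{i\tau v}dv$ equals $1$ at $\tau=1$ and vanishes for $\tau\notin(2/3,3/2)$. Since $\omega_{j+1}/\omega_j\ge5/3$,
\[
\int w(u+v/\omega_j)\chi(v)\,dv=\tfrac12\alpha_je^{i\omega_ju}.
\]
Let $\pi_j$ be the image of $|\chi(v)|\,dv/\|\chi\|_1$ under $v\mapsto v/\omega_j$. Then \eqref{NONDEG} follows from the inequality $|\xi e^{i\theta}+\xi'e^{i\theta'}|\ge(|\xi|+|\xi'|)\,|\sin((\theta-\theta')/2)|$, valid for $\xi\xi'\le0$.
\end{proof}

We first study the model field $\rho^*$, obtained by replacing $\phi(x_1)$ with $x_1^2/2$. Use the area-preserving coordinates $(x_1,u)$, where $u=x_2-x_1^2/2$, and represent a pair of particles by $z=(x_1,u,x_1',u')\in\R^4$. The flow of $\rho^*$ and the common vertical and horizontal translations act on pairs by
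\begin{align*}
S_hz&=(x_1+hw(u),\ u,\ x_1'+hw(u'),\ u'),\\
V_vz&=(x_1,\ u+v,\ x_1',\ u'+v),\\
H_vz&=(x_1+v,\ u-x_1v-v^2/2,\ x_1'+v,\ u'-x_1'v-v^2/2).
\end{align*}
All these maps preserve Lebesgue measure. For a real function $F$ on $\R^4$, set
\[
\En_n(F)=\|(\nabla_x+\nabla_{x'})F\|_2^2+\int_{1/n}^\infty\|F\circ S_h-F\|_2^2\,\nu(dh),
\]
where the gradients are taken in the original coordinates $x,x'$.

\begin{Prop}\label{Prop NASH}\textbf{\emph{(Nash-type Inequality for Pairs)}}
There are constants $C$, $m_0$ and integers $n(M)$ such that, for integers $m_0\le m\le M$, $n\ge n(M)$ and all $F\in L^1\cap L^2(\R^4)$,
\begin{equation}\label{NASH}
\|F\|_2^2\le Cm^{-2}\En_n(F)+e^{Cm}\|F\|_1^2+C\|F\1_{\{\delta<2^{-M}\}}\|_2^2 .
\end{equation}
\end{Prop}

\begin{proof}
Write $\En=\En_n(F)$. For a measure-preserving bijection $\Psi$, put $N(\Psi)=\|F\circ\Psi-F\|_2$. Then $N(\Psi\Psi')\le N(\Psi)+N(\Psi')$, and $N(V_v),N(H_v)\le|v|\En^{1/2}$.

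The map $S_h^v=V_{-v}S_hV_v$ is $S_h$ with $w$ replaced by $w(\cdot+v)$. By \eqref{LOW},
\begin{equation}\label{COST}
\frac1\tau\int_\tau^{2\tau}N(S_h^v)^2\,dh\le C(\tau^\beta+v^2)\,\En\qquad\text{for } 1/n\le\tau\le1/2 .
\end{equation}
For a given $M$, only finitely many values of $\tau$ are used below. We take $n(M)$ so that $1/n(M)$ is smaller than all of them.

We also use the following observation. If $\Psi$ is random and $\P(\Psi z\in A)\le\varepsilon$ for every $z$, then
\begin{equation}\label{ESC}
\int_AF^2=\E\int F(\Psi z)^2\,\1_A(\Psi z)\,dz\le2\,\E N(\Psi)^2+2\varepsilon\|F\|_2^2 .
\end{equation}

\emph{Step 1: nearby streamlines.} Fix $m<j\le M$ and put
\[
A_j=\{2^{-j}\le\delta<2^{1-j}\},\qquad P=x_1-x_1',\qquad R=2^{-j}b_j^{1/2},\qquad \tau=b_j^{-1/4}.
\]
The map $H_v$ fixes $P$ and changes $u-u'$ by $-Pv$. Take $v$ uniform on $[0,\tau]$. For any $z$, the probability that $H_vz$ belongs to $A_j\cap\{|P|>R\}$ is at most $C2^{-j}(1+1/(R\tau))\le Cb_j^{-1/4}$. By \eqref{ESC},
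\begin{equation}\label{S1}
\int_{A_j\cap\{|P|>R\}}F^2\le Cb_j^{-1/4}(\En+\|F\|_2^2).
\end{equation}

Next let $W_v=w(u+v)-w(u'+v)$. On $A_j$ we have $\omega_j\delta/2\in[1/2,3/2]$. Lemma \ref{Lem W} therefore gives $\int|W_v|\,\pi_j(dv)\ge c\alpha_j$ and $|W_v|\le Cj\alpha_j$. Consequently, for some $c_1>0$,
\begin{equation}\label{PZ}
\pi_j\{v;\,|W_v|\ge c_1\alpha_j\}\ge c/j\qquad\text{at every point of }A_j .
\end{equation}
For fixed $v$, the map $S_h^v$ fixes $u,u'$ and changes $P$ by $hW_v$. Take $h$ uniform on $[\tau,2\tau]$. For any $z$, the probability that $S_h^vz$ belongs to
\[
A_j^v=A_j\cap\{|P|\le R,\ |W_v|\ge c_1\alpha_j\}
\]
is at most $2R/(c_1\alpha_j\tau)=Cb_j^{-1/4}$. By \eqref{COST} and \eqref{ESC},
\[
\int_{A_j^v}F^2\le C(\tau^\beta+v^2)\En+Cb_j^{-1/4}\|F\|_2^2 .
\]
Integrate this against $\pi_j(dv)$, use \eqref{PZ}, and add \eqref{S1}. The result is
\[
\int_{A_j}F^2\le Cjb_j^{-\beta/4}(\En+\|F\|_2^2)\le Cj^{-3}(\En+\|F\|_2^2).
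\]
Summing over $j$, we obtain
\begin{equation}\label{HARDY}
\int_{\{\delta<2^{-m}\}}F^2\le CQ,\qquad Q:=m^{-2}(\En+\|F\|_2^2)+\|F\1_{\{\delta<2^{-M}\}}\|_2^2 .
\end{equation}

\emph{Step 2: separated streamlines.} Let $\hat F(\xi,u,\xi',u')$ be the unitary Fourier transform of $F$ in $(x_1,x_1')$. Put $\zeta_v=\xi w(u+v)+\xi'w(u'+v)$. Then $N(S_h^v)^2=\int|e^{ih\zeta_v}-1|^2|\hat F|^2$. The average of $|e^{ih\zeta}-1|^2$ over $h\in[\tau,2\tau]$ is at least $2-4/(\tau|\zeta|)$. Thus \eqref{COST} gives
\begin{equation}\label{FOUR}
\int_{\{\tau|\zeta_v|\ge4\}}|\hat F|^2\le C(\tau^\beta+v^2)\,\En .
\end{equation}

Let $\bar\pi=(\pi_{2m}+\pi_{2m+1})/2$. Since $2\omega_j-\omega_{j+1}=1$,
\[
|\sin\theta|\le2|\sin\omega_j\theta|+|\sin\omega_{j+1}\theta|\qquad\text{for all }\theta .
\]
Suppose $\delta\ge2^{-m}$. Taking $\theta=(u-u')/2$ and using $\alpha_j\ge2^{-j}$, we get from \eqref{NONDEG}
\[
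\int|\zeta_v|\,\bar\pi(dv)\ge c\,8^{-m}(|\xi|+|\xi'|)
\]
when $\xi\xi'\le0$. The same bound holds when $\xi\xi'>0$, because $w\ge1$. As $|\zeta_v|\le C(|\xi|+|\xi'|)$, there is $c_2>0$ such that
\[
\bar\pi\{v;\,|\zeta_v|\ge c_28^{-m}(|\xi|+|\xi'|)\}\ge c\,8^{-m}.
\]
Now take $\tau=2^{-4m/\beta}$ and $\Xi=4\cdot8^m/(c_2\tau)$, and integrate \eqref{FOUR} against $\bar\pi$. The integral of $|\hat F|^2$ over $\{\delta\ge2^{-m},\ |\xi|+|\xi'|\ge\Xi\}$ is then at most $C8^m16^{-m}\En$. On the set $\{\delta<2^{-m}\}$, which depends only on $(u,u')$, use \eqref{HARDY} and Plancherel's theorem. Altogether,
\begin{equation}\label{HIGH}
\int_{\{|\xi|+|\xi'|\ge\Xi\}}|\hat F|^2\le CQ .
\end{equation}

\emph{Step 3: all translations.} Let $T_{\eta,\eta'}z=(x_1+\eta,u,x_1'+\eta',u')$. By \eqref{HIGH}, if $|\eta|,|\eta'|\le2^{-m}/\Xi$, then
\[
N(T_{\eta,\eta'})^2\le CQ+4^{-m}\|F\|_2^2\le CQ .
\]
A direct computation gives
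\[
H_{-v}T_{-\eta,-\eta'}H_vT_{\eta,\eta'}\,z=(x_1,\ u-\eta v,\ x_1',\ u'-\eta'v).
\]
Take $v=2^{-m}$ and put $\ell=4^{-m}/\Xi$. It follows that $N(\Psi)^2\le CQ$ for every translation $\Psi$ of the coordinates $(x_1,u,x_1',u')$ by a vector in $[0,\ell]^4$. The average of $F\circ\Psi$ over this cube has $L^2$ norm at most $\ell^{-2}\|F\|_1$. Hence
\[
\|F\|_2^2\le CQ+2\ell^{-4}\|F\|_1^2 .
\]
Here $\ell^{-4}\le e^{Cm}$. For $m\ge m_0$, the term $Cm^{-2}\|F\|_2^2$ can be absorbed on the left, which gives \eqref{NASH}.
\end{proof}

Consider the pair process in which both particles are translated by $B$, and $S_h$ is applied at every jump of $D$ of size $h>1/n$. Let $P_s^nG$ be its density at time $s$ when the initial density is $G$.

\begin{Lem}\label{Lem SMOOTH}
There are numbers $\Lambda_n\to\infty$, and finite constants $C(s)$ for $s>0$, with the following property. For each $s>0$ and each compact $\mathcal C\subset\R^4$, if $n$ is large enough, then $\|P_s^nG\|_2\le C(s)$ for all $G$ supported in $\mathcal C$ with $0\le G\le\Lambda_n$ and $\int G\le1$.
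\end{Lem}

\begin{proof}
First fix $s$, $\mathcal C$ and a bound $\Lambda$ for $G$. Put $F_r=P_r^nG$. The pair moves by random measure-preserving maps independent of its starting point. Hence $0\le F_r\le\Lambda$ and $\int F_r\le1$.

The generator of $P^n$ on $L^2$ is the self-adjoint operator $\frac12|\nabla_x+\nabla_{x'}|^2$ plus the bounded operator $F\mapsto\int_{1/n}^\infty(F\circ S_{-h}-F)\,\nu(dh)$. The semigroup is therefore analytic, and $y(r)=\|F_r\|_2^2$ satisfies
\[
y'(r)=-\En_n(F_r)\quad(r>0),\qquad y(0)\le\Lambda .
\]

Up to time $s$, the positions of the particles are bounded by a function of $\mathcal C$, $D_s$ and $\sup_{r\le s}|B_r|$ that does not depend on $n$. Thus there is a ball $\mathcal C'$ such that $\int_{\R^4\setminus\mathcal C'}F_r\le1/(2\Lambda)$ for all $n$ and $r\le s$. For large $M$,
\[
\|F_r\1_{\{\delta<2^{-M}\}}\|_2^2\le\tfrac12+\Lambda^2\,|\mathcal C'\cap\{\delta<2^{-M}\}|\le1 .
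\]
For $n\ge n(M)$, inequality \eqref{NASH} now gives
\[
y\le-Cm^{-2}y'+e^{C_1m}\quad\text{on }(0,s],\qquad m_0\le m\le M,
\]
with $C,C_1$ independent of $\Lambda$ and $\mathcal C$. Enlarge $M$ beforehand so that $\Lambda\le2e^{C_1M}$.

While $y\ge2e^{C_1m}$, we have $y'\le-m^2y/(2C)$. The nonincreasing function $y$ therefore passes from $2e^{C_1(m+1)}$ to $2e^{C_1m}$ in time at most $2CC_1m^{-2}$. Choose $m(s)\ge m_0$ with $2CC_1\sum_{m\ge m(s)}m^{-2}\le s$, and take $M\ge m(s)$. Then $y(s)\le2e^{C_1m(s)}$ for all large $n$.

This bound depends on neither $\Lambda$ nor $\mathcal C$. A diagonal argument over $s\in\{1/i\}_{i\ge1}$, integers $\Lambda$ and balls of integer radius produces $\Lambda_n$. The remaining $s$ are covered by monotonicity of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm LOSS}]
The modulus of continuity follows from Lemma \ref{Lem W}. The field has stream function $\int_0^{x_2-\phi(x_1)}w$, so it is divergence-free. Along any solution of \eqref{ODE}, the quantity $u=x_2-\phi(x_1)$ has derivative zero. Hence the only solution is $(x_1,u)\mapsto(x_1+tw(u),u)$. This proves the deterministic assertions, and (1) follows from Theorem \ref{Thm LAW}.

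\emph{Construction of a pair.} Let $\xi_n,\xi_n'$ be independent of each other and of $(B,D)$, and uniform on the disc of area $\Lambda_n^{-1/2}$ centered at $x_0$. Let $O_n$ be the union of the traps longer than $1/n$. Define $X^n$ by
\[
X_t^n=\xi_n+\int_0^t\1_{O_n}(r)\rho(X_r^n)\,dr+B_{E_t},
\]
and define $X'^n$ in the same way from $\xi_n'$. These processes are well defined because $O_n$ is a locally finite union of intervals, on each of which they follow the flow. Put $Y^n=X^n\circ D$ and $Y'^n=X'^n\circ D$. By preservation of area, $(Y_s^n,Y_s'^n)$ has a density bounded by $\Lambda_n$ for every $s$.

The processes $A^n=X^n-B\circ E$ and $A'^n=X'^n-B\circ E$ are uniformly Lipschitz. Along a subsequence, $(A^n,A'^n,B,D)$ converges in law to some $(A,A',B,D)$. The law of $(B,D)$ does not depend on $n$, so the convergence is stable \cite{JM}: expectations converge for every bounded Borel functional that is continuous in $(A,A')$.

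Set $X=A+B\circ E$ and $X'=A'+B\circ E$. Since $|[0,T]\setminus O_n|\to0$ and $\rho$ is continuous, both satisfy \eqref{ADD}. Stable convergence also preserves the fact that
\[
(A_{\cdot\wedge D_s},\ A'_{\cdot\wedge D_s},\ B_{\cdot\wedge s},\ D_{\cdot\wedge s})
\]
is independent of the increments of $(B,D)$ after $s$. Thus $X$ and $X'$ are solutions with respect to the usual augmentation of the filtration generated by these stopped paths. Put $Y=X\circ D$ and $Y'=X'\circ D$.

\emph{Proof of (2).} On the band $\Sigma_i=\{|x_1-i\pi|<\pi/2\}$, the isometry
\[
x\mapsto\bigl(x_1-i\pi,\ (-1)^i(x_2-\phi(i\pi))\bigr)
\]
carries $\rho$ to $\rho^*$, because $w$ is even. It also preserves the law of the Brownian increments.

Fix $0<\varepsilon<s$, an open disc $V$ with closure in some $\Sigma_i$, and an open set $O\subset\R^4$. Consider the event
\[
\Omega_O=\{X_t,X_t'\in V\text{ for all }t\in[D_{s-\varepsilon},D_s],\ \ (Y_s,Y_s')\in O\},
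\]
and the corresponding event $\Omega_O^n$ for the approximations. On $\Omega_O^n$, the pair follows the model dynamics during $[s-\varepsilon,s]$. Restrict the density of $(Y^n_{s-\varepsilon},Y'^n_{s-\varepsilon})$ to $V\times V$, and apply the Markov property and Lemma \ref{Lem SMOOTH}. This gives $\P(\Omega_O^n)\le C(\varepsilon)|O|^{1/2}$ for large $n$.

For each fixed noise path, $\Omega_O$ is open in $(A,A')$. Stable convergence therefore yields $\P(\Omega_O)\le C(\varepsilon)|O|^{1/2}$. Let $O$ shrink to the diagonal of $V\times V$. Since $D$ is almost surely continuous at $s$, a countable union over $V$ and $\varepsilon$ gives
\[
\P\Bigl(Y_s=Y_s'\in\bigcup_i\Sigma_i\Bigr)=0 .
\]
The complement of the bands is a null set, so Lemma \ref{Lem OCC} shows that $\P(Y_s=Y_s')=0$ for almost every $s$. The flow is injective. Applying the compensation formula to the trap containing $t$, we conclude that
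\[
\P(X_t=X_t')=\E\int_0^\infty\1_{\{D_s<t\}}\,\bar\nu(t-D_s)\,\1_{\{Y_s=Y_s'\}}\,ds=0 .
\]

\emph{Proof of (3).} By (1), it suffices to treat the solution $X$ just constructed. Let $\mathfrak m$ and $\mathfrak m_n$ be the conditional laws of $X_t$ and $X_t^n$ given $(B,D)$, and denote their characteristic functions by hats. By stable convergence, $\hat{\mathfrak m}_n(\eta)\to\hat{\mathfrak m}(\eta)$ weakly in $L^2$ of the law of the noise. Given the noise, $X^n$ and $X'^n$ are independent and identically distributed. Hence
\[
\E|\hat{\mathfrak m}(\eta)|^2\le\lim_n\E|\hat{\mathfrak m}_n(\eta)|^2=\E e^{i\eta\cdot(X_t-X_t')} .
\]
Integrating against a Gaussian density in $\eta$ gives
\[
\E\iint e^{-|x-x'|^2/\varepsilon}\,\mathfrak m(dx)\,\mathfrak m(dx')\le\E e^{-|X_t-X_t'|^2/\varepsilon}.
\]
As $\varepsilon\to0$, the left side tends to $\E\sum_x\mathfrak m(\{x\})^2$, and the right side tends to zero by (2).
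\end{proof}

\begin{Rems}\mbox{}
\begin{enumerate}[(a)]
\item Adding coordinates with zero drift gives the same conclusions in every dimension $d\ge2$.
\item If $\rho$ has modulus $r\log(1/r)$, then Osgood's criterion applied to $X-B\circ E$ gives uniqueness for every noise path. Theorem \ref{Thm LOSS} therefore locates the threshold for \eqref{ADD} up to a power of the logarithm. The optimal power is not determined here.
\end{enumerate}
\end{Rems}

\section{Examples}\label{sec ex}

We return to the assumptions of Section \ref{sec prelim}. The first result shows that two dimensions are needed in Theorem \ref{Thm LOSS}.

\begin{Prop}\label{Prop ONE}
If $d=1$ and \emph{(U)} holds, then \eqref{SDE} has pathwise uniqueness from every initial point.
\end{Prop}

\begin{proof}
We use the classical local time argument; see \cite[Sec.\ IX.3]{RY}. If $X,X'$ are two solutions and $Z=X-X'$, then $d[Z,Z]\le CZ^2dE$. Thus $\int_0^t\1_{\{Z>0\}}Z^{-1}d[Z,Z]<\infty$, and the local time of $Z$ at zero vanishes. By Tanaka's formula, $X\vee X'=X'+Z^+$ is also a solution. By Theorem \ref{Thm LAW} it has the same law as $X$ and as $X'$, so $X=X'$.
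\end{proof}

\begin{Ex}
Let $d=1$ and $0<\alpha<1$. For $\rho(x)=\operatorname{sgn}(x)(|x|^\alpha\wedge1)$, uniqueness for \eqref{ODE} fails only from the origin. Hence \eqref{SDE} has a pathwise unique solution from every point, including the origin. For $\rho(x)=|x|^\alpha\wedge1$, every trajectory starting from $x<0$ reaches the origin and may wait there. Hence uniqueness in law fails from every point. With Brownian noise both equations are well posed. \qed
\end{Ex}

For $p<\infty$, write $\|f\|_{(p)}=\sup_{t,y}\|f(t,\cdot)\|_{L^p(\{|x-y|<1\})}$.

\begin{Prop}\label{Prop SOB}
Suppose that $\mu$ is uniformly Lipschitz in $x$, that $\rho$ is continuous in $x$ with bounded divergence, and that $\|\nabla\rho\|_{(p)}<\infty$ for some $p>d$. Then \eqref{SDE} has a pathwise unique solution from every initial point.
\end{Prop}

\begin{proof}
Carath\'eodory's theorem gives (E). Caravenna and Crippa~\cite{CC} proved that such a field has a unique trajectory from almost every point, for each initial time. Hence (U) holds. The map $\Phi$ is then the DiPerna--Lions flow \cite{DL}, so on bounded time intervals it sends Lebesgue measure to a measure with bounded density.

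Fix $p'\in(d,p)$. By Morrey's inequality,
\[
|\rho(t,x)-\rho(t,y)|\le G(t,x)|x-y|,\qquad G=C+C(\mathcal M|\nabla\rho|^{p'})^{1/p'},
\]
where $\mathcal M$ is the spatial maximal operator over radii at most one. The maximal inequality gives $\|G\|_{(p)}<\infty$. By Theorem \ref{Thm FP}, $\E\int_0^TG(t,X_t)\,dt=q(f)$, where
\[
f(r,y)=\1_{\{r<T\}}\int_0^{T-r}\bar\nu(h)\,G(r+h,\Phi_{r,r+h}(y))\,dh .
\]
The bounds on the speed and the compression of the flow give $\|f\|_{(p)}<\infty$. Now $\mathsf g_s*|f(t,\cdot)|\le C(1+s^{-d/2p})\|f\|_{(p)}$, and $\frac12+\frac d{2p}<1$. Applying \eqref{GAUSS} and \eqref{DUH} to truncations of $f$ shows that $q(f)<\infty$.

If $X'$ is another solution, It\^o's formula shows that, for large $C$,
\[
|X_t-X_t'|^2\exp\Bigl\{-2\int_0^tG(r,X_r)\,dr-CE_t\Bigr\}
\]
is a nonnegative local supermartingale starting at zero. It therefore vanishes.
\end{proof}

\begin{Ex}
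The exponent in Proposition \ref{Prop SOB} cannot be taken below $d$. For $d\ge2$ and $1\le p<d$, Kumar~\cite[Thm.\ 1.2]{Ku} constructed a continuous, periodic, divergence-free field in $C([0,1];W^{1,p})$ whose trajectories are nonunique from almost every initial position. Let $\rho$ be this field shifted to the time interval $[1,2]$, and let $\rho=0$ at all other times. Then (E) holds, while uniqueness for \eqref{ODE} fails from almost every $(t,y)$ with $t<1$. By Theorem \ref{Thm LAW}, SDE \eqref{SDE} has solutions with different laws from every initial point. \qed
\end{Ex}

\end{document}
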